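\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\nM}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}

\begin{document}

\title[L\'evy processes and Banach supports]{L\'evy processes and Banach supports\\ in Lusin and Suslin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the state spaces in which L\'evy processes can be reduced to separable Banach subspaces. In a Lusin topological vector space this is possible for all L\'evy processes if and only if the space is a separable Fr\'echet space in a finer topology. Neither completeness nor metrisability nor local convexity is assumed. The proof rests on measure-theoretic characterisations of Polishable groups and of local convexity. For complete locally convex Suslin spaces we also show that all L\'evy measures are locally reducible if and only if every compact set lies in a separable Banach disk, which answers a question of Baumgartner.
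\end{abstract}

\maketitle

\section{Introduction}

The usual way to study a L\'evy process in a general topological vector space $E$ is to move the process, or its small jumps, into a \emph{Banach subspace}. By this we always mean a separable Banach space which is continuously included in $E$. A Banach subspace of full measure is called a \emph{Banach support}. Our main result identifies the state spaces in which the whole process can always be moved.

\begin{theorem*}[Banach supports]
Let $E$ be a Lusin topological vector space or a complete locally convex Suslin space. The following assertions are equivalent:
\begin{enumerate}
\item Every L\'evy process in $E$ lives in a Banach subspace.
\item Every Borel probability measure on $E$ has a Banach support.
\item $E$ is a separable Fr\'echet space in some finer topology.
\end{enumerate}
\end{theorem*}

The Lusin case covers, for instance, all Borel linear subspaces of $\RR^\NN$, of $L^0([0,1])$ and of $\mathcal D'$. Completeness, metrisability and local convexity are then all conclusions. The theorem characterises separable Fr\'echet spaces by their measures, much as Mackey's theorem \cite{mackey} characterises locally compact groups by a quasi-invariant measure.

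The implication (3) $\Rightarrow$ (2) is the classical support theorem of Kuelbs \cite{kuelbs}, Sato \cite{sato} and Buldygin \cite{buldygin}. We are not aware of an earlier converse. For L\'evy processes, the L\'evy-It\^o decomposition in Banach spaces is due to Dettweiler \cite{dettweiler}. \"Ust\"unel \cite{ustunel} and Fonseca-Mora \cite{fonseca} treated duals of nuclear spaces by means of Hilbert subspaces. Baumgartner \cite{baumgartner} obtained the decomposition in complete locally convex Suslin spaces whenever the L\'evy measure is \emph{locally reducible}, that is, whenever the sum of the small jumps can be placed in a Banach subspace. He proved that this holds for all L\'evy measures if $E$ has a fundamental system of separable Banach disks, and left the converse open \cite[end of Section~4]{baumgartner}. We answer his question affirmatively.

\begin{theorem*}
On a complete locally convex Suslin space, every L\'evy measure is locally reducible if and only if every compact set is contained in a separable Banach disk. If this fails, there is an infinitely divisible law for which every Banach subspace is a null set.
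\end{theorem*}

In complete locally convex spaces, both theorems come from a localisation argument in the spirit of De Wilde \cite{dewilde}. This argument needs closed convex hulls and limits, which are of no use in a general Lusin vector space. There the topology has to be built from the measures alone. We do so in two steps, the first of which holds for groups that need not be commutative.

\begin{theorem*}
A Lusin group is a Polish group in some finer topology if and only if every Borel probability measure on it is carried by a Polishable subgroup.
\end{theorem*}

Earlier criteria for Polishability, such as those of Solecki \cite{solecki_ideals} and Tsankov \cite{tsankov}, are stated in terms of P-ideals. Here a null sequence is encoded in a probability measure by multiplying its terms in a random order. This lets us run a version of Solecki's approximation of a Polishable group \cite{solecki_polish,farah_solecki} without knowing beforehand that the group is Polishable. The second step produces convexity.

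\begin{theorem*}
A separable complete metrisable vector space which is not locally convex carries a compactly supported probability measure that vanishes on all closed bounded convex sets.
\end{theorem*}

By a theorem going back to Mazur and Orlicz \cite{mazur_orlicz}, such a space contains a compact set with unbounded convex hull. This is not enough for us, because removing a part of small measure may shrink a convex hull drastically. We recover the removed part from a Gaussian process whose covariance is the Drury--Arveson kernel.

Section~\ref{sec:prelim} collects notation, and Section~\ref{sec:levy} reduces questions on L\'evy processes to questions on measures. The two steps above occupy Sections~\ref{sec:polish} and~\ref{sec:convex}. Baumgartner's question is answered by Theorem~\ref{thm:local} in Section~\ref{sec:disks}, and the main result is Theorem~\ref{thm:main} in Section~\ref{sec:main}.

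\section{Preliminaries}\label{sec:prelim}

\subsection{Spaces.}
All topologies are Hausdorff and all vector spaces are real. A \emph{Suslin space} is a continuous image of a Polish space, and a \emph{Lusin space} is a continuous bijective image of a Polish space. An \emph{$F$-space} is a complete metrisable topological vector space, and a Fr\'echet space is a locally convex $F$-space. A subgroup $H$ of a topological group $G$ is \emph{Polishable} if it has a Polish group topology for which the inclusion into $G$ is continuous. Topological notions ``in $H$'' refer to this topology. We write $e$ for the identity.

We use the following standard facts, cf.\ \cite[Part~I, Chapter~II]{schwartz} and \cite[9.10, 15.2]{kechris}.
\begin{enumerate}[label=(F\arabic*)]
\item Suslin spaces are separable and hereditarily Lindel\"of, and finite Borel measures on them are Radon. The Borel $\sigma$-algebra of a countable product of Suslin spaces is the product $\sigma$-algebra. A continuous injection defined on a Suslin space is a Borel isomorphism onto its image.
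\item Lusin spaces are standard Borel spaces. An injective Borel map between standard Borel spaces has a Borel image and a Borel inverse.
\item (Pettis) A Borel homomorphism from a Polish group into a separable topological group is continuous. A non-meagre Borel subgroup of a Polish group is open.
\item Every Suslin group has a continuous injective homomorphism into a Polish group.
\end{enumerate}
For (F4), embed the group into a product of second countable groups by Guran's theorem \cite[Section~3.4]{arhangelskii}. As the complement of $\{e\}$ is Lindel\"of, countably many coordinates already give an injective map. It follows that a Polishable subgroup of a Suslin group is a Borel set and has the induced Borel structure.

A \emph{disk} is a bounded absolutely convex set. For a closed disk $B$ in a complete locally convex space $E$, the linear hull $E_B$ is a Banach space under the gauge of $B$. If $E_B$ is separable, $B$ is called a \emph{separable Banach disk}.

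\subsection{Measures.}
We write $\nM^1(S)$ for the set of Borel probability measures on $S$. A measure $\mu\in\nM^1(S)$ is \emph{carried} by $A$ if $\mu(A)=1$. The next lemma will be used twice.

\begin{lemma}\label{lem:resample}
Let $Z=\sum_n Z_n$ be an a.s.\ convergent series of independent random vectors in a Suslin topological vector space, and let $(Z_n')$ be an independent copy of $(Z_n)$. If $B$ and $D$ are Borel sets with $\PP(Z\in B)>0$ and $B-B\subseteq D$, then $\PP(Z_n-Z_n'\notin D)\to0$.
\end{lemma}
\begin{proof}
Put $A=\{Z\in B\}$ and let $0<\delta<\PP(A)$. Choose $m$ and $A_0\in\sigma(Z_1,\dots,Z_m)$ with $\PP(A\triangle A_0)<\delta$. For $n>m$ the event $A'=\{Z-Z_n+Z_n'\in B\}$ also satisfies $\PP(A'\triangle A_0)<\delta$. On $A\cap A'$ we have $Z_n-Z_n'\in D$. By independence,
\[
(\PP(A)-\delta)\,\PP(Z_n-Z_n'\notin D)\le \PP\big(A_0\setminus(A\cap A')\big)<2\delta .
\]
As $\delta$ is arbitrary, the assertion follows.
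\end{proof}

\subsection{L\'evy measures.}
Let $E$ be a complete locally convex Suslin space. We use the terminology of \cite{baumgartner}. For a finite measure $\nu$, let $\ee(\nu)=\ee^{-\nu(E)}\sum_{n\ge0}\nu^{*n}/n!$. A measure $\nu$ with $\nu(\{0\})=0$ is a \emph{L\'evy measure} if it is the setwise supremum of an upward directed family of finite measures $\nu_i$ such that suitable translates of the $\ee(\nu_i)$ are uniformly tight. The accumulation points of this net of translates are denoted by $\tilde\ee(\nu)$. A L\'evy measure $\nu$ is \emph{locally reducible} if there is a compact separable Banach disk $L$ such that $\nu(E\setminus L)<\infty$ and some $\tilde\ee(\nu|_L)$ is carried by $E_L$.

\section{L\'evy processes in subgroups}\label{sec:levy}

\begin{definition}
A process $(X_t)_{t\ge0}$ in a Suslin group $G$ is a \emph{L\'evy process} if $X_0=e$, if for $s<t$ the increment $X_s^{-1}X_t$ is independent of $(X_r)_{r\le s}$ and distributed as $X_{t-s}$, and if $X_t\to e$ in probability as $t\searrow0$. It \emph{lives in} a Polishable subgroup $H$ if it has a modification which is a L\'evy process in the Polish group $H$.
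\end{definition}

\begin{proposition}\label{prop:levy}
Let $\mathcal H$ be a family of Polishable subgroups of a Suslin group $G$. Every L\'evy process in $G$ lives in a member of $\mathcal H$ if and only if every $\mu\in\nM^1(G)$ is carried by a member of $\mathcal H$.
\end{proposition}
\begin{proof}
The compound Poisson process with rate one and jump law $\mu$ has a law at time one which dominates $\ee^{-1}\mu$. If it lives in $H$, then $\mu(H)=1$.

Conversely, let $X$ be a L\'evy process with laws $\mu_t$. Regard $G$ as a subgroup of a Polish group $F$ by (F4). For a Polish group $H$, let $L^0(H)$ be the Polish group of classes of $H$-valued random variables which are measurable with respect to $\sigma(X_q:q\text{ rational})$, with convergence in probability. The map $t\mapsto X_t$ is continuous into $L^0(F)$. In particular $\int_0^\infty \ee^{-t}\mu_t\dd t$ is a well-defined element of $\nM^1(G)$. Let $H\in\mathcal H$ carry it. Then $\mu_t(H)=1$ for almost all $t$, hence for all $t$, since $\mu_t=\mu_s*\mu_{t-s}$.

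It remains to prove stochastic continuity in $H$. The inclusion $L^0(H)\to L^0(F)$ is a continuous injection, so $t\mapsto X_t$ is Borel into $L^0(H)$ by (F2). Let $V$ be an open neighbourhood of $e$ in $H$ and $\e>0$. By separability there is a Borel set $T\subseteq[0,1]$ of positive Lebesgue measure such that $\PP(X_s^{-1}X_t\notin V)<\e$ for all $s,t\in T$. By Steinhaus' theorem $T-T$ is a neighbourhood of zero. Thus $\PP(X_h\notin V)<\e$ for all small $h$.
\end{proof}

\section{Polishable groups}\label{sec:polish}

Until Theorem~\ref{thm:polish}, $G$ is a Lusin group with the following property:
\begin{enumerate}[label=(P)]
\item Every $\mu\in\nM^1(G)$ is carried by a Polishable subgroup of $G$.
\end{enumerate}
By (F2) and (F4) we regard $G$ as a dense Borel subgroup of a Polish group $F$. We fix a complete compatible metric $d_F$ on $F$.

\subsection{Random products.}
A sequence $x=(x_n)_{n\ge1}$ in a Polish group with a complete compatible metric $d$ is called \emph{$d$-fast} if, for every $n$,
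\[
d(ax_nb,ab)\le 2^{-n}
\]
whenever each of $a,b$ is a possibly empty product of some of $x_1,\dots,x_{n-1}$, in any order and without repeated indices. Once $x_1,\dots,x_{n-1}$ are given, these finitely many conditions hold for all $x_n$ near $e$.

Let $\Theta=(\{0,1\}\times[0,1])^\NN$, with points $\theta=(\e_n,u_n)_n$, and let $\lambda$ be the product of the uniform distributions. For $u\in[0,1]$ let $\Pi^x_m(\theta,u)$ be the product of those $x_n$ with $n\le m$, $\e_n=1$ and $u_n<u$. The factors are arranged from left to right in increasing order of $u_n$, with ties broken by the index. Passing from $m-1$ to $m$ inserts at most the factor $x_m$. So for a fast sequence the limit
\[
\Pi^x(\theta,u)=\lim_{m\to\infty}\Pi_m^x(\theta,u)
\]
exists everywhere, and it is jointly Borel in $(x,\theta,u)$.

\begin{definition}
A sequence $x\in G^\NN$ is a \emph{test sequence} if it is $d_F$-fast and both $\Pi^x(\theta,u)$ and $\Pi^x(\theta,1)$ belong to $G$ almost surely. Here $\theta$ has law $\lambda$, and $u$ is uniform on $[0,1]$ and independent of $\theta$. The average of the laws of these two random elements is denoted by $\mu_x\in\nM^1(G)$.
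\end{definition}

By Fubini's theorem the test sequences form a Borel subset of $G^\NN$. It contains the constant sequence $e$.

\begin{lemma}\label{lem:test}
Let $H$ be a Polishable subgroup of $G$.
\begin{enumerate}
\item Let $y^1,y^2,\dots$ be sequences converging to $e$ in $H$. There is a test sequence $x$, made up of terms of these sequences, such that for each $i$ the element $x_n$ is a term of $y^i$ for infinitely many $n$.
\item If $x$ is a test sequence and $\mu_x(H)=1$, then all $x_n$ lie in $H$ and $x_n\to e$ in $H$.
\item For countably many test sequences there is one Polishable subgroup which contains all their terms and in which they all converge to $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose the terms recursively, using each $y^i$ infinitely often, so that $x$ is fast both for $d_F$ and for a complete metric of $H$. Then all the products converge in $H$.

(2) Write $\Phi(\theta)=\Pi^x(\theta,1)$ and $a_n(\theta)=\Pi^x(\theta,u_n)$. Let $T_n\colon\Theta\to\Theta$ replace $\e_n$ by $1-\e_n$. Suppose that $\e_n=0$ and that the $u_k$ are distinct and less than one. For $m\ge n$ we can write $\Pi^x_m(\theta,1)=ab$ and $\Pi^x_m(T_n\theta,1)=ax_nb$ with $a=\Pi^x_m(\theta,u_n)$. Eliminating $b$ and letting $m\to\infty$ gives
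\begin{equation}\label{eq:recover}
x_n=a_n(\theta)^{-1}\,\Phi(T_n\theta)\Phi(\theta)^{-1}\,a_n(\theta).
\end{equation}

Choose a set $C$, compact in $H$, with $\mu_x(C)\ge7/8$. If $\e_n=0$, the function $\Pi^x(\theta,\cdot)$ does not depend on $u_n$. Hence
\[
\lambda(\e_n=0,\ a_n\notin C)=\PP\big(\e_n=0,\ \Pi^x(\theta,u)\notin C\big)\le2\mu_x(G\setminus C)\le\tfrac14 ,
\]
so that $\lambda(\e_n=0,\ a_n\in C)\ge1/4$. By Lusin's theorem there is a compact set $\Theta_0$ with $\lambda(\Theta_0)>7/8$ on which $\Phi$ is continuous as a map into $H$. Since $T_n$ preserves $\lambda$, there is for every $n$ a point $\theta_n$ satisfying \eqref{eq:recover} with $a_n(\theta_n)\in C$ and $\theta_n,T_n\theta_n\in\Theta_0$. In particular $x_n\in H$.

The distance between $\theta_n$ and $T_n\theta_n$ in the compact metric space $\Theta$ tends to zero. Therefore $\Phi(T_n\theta_n)\Phi(\theta_n)^{-1}\to e$ in $H$. As $C$ is compact, \eqref{eq:recover} yields $x_n\to e$ in $H$.

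(3) Apply (P) to a mixture, with positive weights, of the measures $\mu_x$, and use (2).
\end{proof}

\subsection{Large sets.}
\begin{definition}
A set $M\subseteq G$ is \emph{large} if $M\cap H$ is a neighbourhood of $e$ in $H$ for every Polishable subgroup $H$ of $G$. A set $N\subseteq G$ is \emph{thin} if none of its translates $z^{-1}N$, $z\in G$, is large. A group topology on $G$ is \emph{admissible} if it is second countable, finer than the topology induced by $F$, and consists of Borel sets.
\end{definition}

The large sets are stable under finite intersections, inversion and conjugation. By Lemma~\ref{lem:test}, every test sequence lies eventually in every large set, and a set which is not large is disjoint from some test sequence.

The topology induced by $F$ is admissible, and so is the supremum of countably many admissible topologies. If $\rho$ is admissible, its neighbourhoods of $e$ are large by (F3). The completion $F_\rho$ of $(G,\rho)$ in the two-sided uniformity is a Polish group. By (F2) it contains $G$ as a Borel subset with its original Borel structure.

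\begin{lemma}\label{lem:baire}
If $\rho$ is admissible, $G$ is not a countable union of $\rho$-closed thin sets.
\end{lemma}
\begin{proof}
Suppose that $G=\bigcup_nN_n$ with such sets. For $z\in G$ and $n\in\NN$ choose a test sequence $y^{z,n}$ with $zy^{z,n}_k\notin N_n$ for all $k$. Closing off in countably many steps, we find a countable subgroup $Q$ which is generated by the terms of the sequences $y^{z,n}$ with $z\in Q$ and $n\in\NN$. By Lemma~\ref{lem:test}(3), all these sequences converge to $e$ in one Polishable subgroup $H\supseteq Q$. Passing to a closed subgroup of $H$, we may assume that $Q$ is dense in $H$.

The sets $N_n\cap H$ are closed in $H$. By Baire's theorem one of them has an interior point, which can be taken to be some $z\in Q$. This contradicts $zy_k^{z,n}\to z$.
\end{proof}

The countability argument in the next proof is of the kind used by Todor\v cevi\'c for analytic gaps \cite{todorcevic}.

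\begin{lemma}\label{lem:refine}
If $\rho$ is admissible, the $\rho$-closed large sets form a neighbourhood base at $e$ of an admissible topology $\rho'$ finer than $\rho$.
\end{lemma}
\begin{proof}
Let $\mathcal N$ be the family of $\rho$-closed large sets.

\emph{Step 1: For each $M\in\mathcal N$, countably many left translates of $M$ cover $G$, and $M_1^{-1}M_1\subseteq M$ for some $M_1\in\mathcal N$.}
We may assume $M=M^{-1}$. Apply Lemma~\ref{lem:graph} to the Suslin space $(G,\rho)$ and the open relation $x^{-1}y\notin M$.

In case (b) of that lemma, there is a non-atomic probability measure on a set $P$ whose distinct points $x,y$ satisfy $x^{-1}y\notin M$. Every Polishable subgroup $H$ is covered by countably many left translates of a neighbourhood $V$ of $e$ in $H$ with $V^{-1}V\subseteq M$. So $H\cap P$ is countable for every $H$, contrary to (P).

Thus case (a) holds: $G=\bigcup_nD_n$ with $\rho$-closed sets satisfying $D_n^{-1}D_n\subseteq M$. Each $D_n$ lies in a left translate of $M$. By Lemma~\ref{lem:baire}, some $M_1=z^{-1}D_n$ is large, and $M_1^{-1}M_1\subseteq M$.

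\emph{Step 2: $\mathcal N$ has a countable base.}
Let $f$ be a continuous map from $\NN^\NN$ onto the set of test sequences, considered in $(G,\rho)^\NN$. Call $A\subseteq\NN^\NN$ \emph{rich} if for every countable family of test sequences there is $\alpha\in A$ such that, for each $y$ in the family, $f(\alpha)_j$ is a term of $y$ for infinitely many $j$.

The set $\NN^\NN$ is rich by parts (3) and (1) of Lemma~\ref{lem:test}. A countable union of sets which are not rich is not rich, because the witnessing families can be united. Let $Z$ be the complement of the union of all basic open sets which are not rich. Then $Z$ is closed and non-empty, and $W\cap Z$ is rich for every basic open set $W$ meeting $Z$. For such $W$ and $k\in\NN$, let $R_{W,k}$ be the $\rho$-closure of
\[
\{f(\alpha)_j:\alpha\in W\cap Z,\ j\ge k\}.
\]
By richness, no test sequence is disjoint from $R_{W,k}$. Hence $R_{W,k}\in\mathcal N$.

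Now let $M\in\mathcal N$. Then $Z$ is the union over $k$ of the closed sets $\{\alpha\in Z:f(\alpha)_j\in M\text{ for all }j\ge k\}$. By Baire's theorem one of them contains a non-empty set $W\cap Z$. This means $R_{W,k}\subseteq M$.

\emph{Step 3.} By Step 1 and the stability properties of large sets, $\mathcal N$ is a neighbourhood base of a group topology $\rho'$. It is finer than $\rho$, because $\mathcal N$ contains the closed $\rho$-neighbourhoods of $e$. It is metrisable by Step 2, and then separable by Step 1. By the Lindel\"of property, each $\rho'$-open set is a countable union of translates of members of $\mathcal N$, and hence Borel.
\end{proof}

\subsection{Construction of the Polish topology.}
\begin{theorem}\label{thm:polish}
For a Lusin group $G$ the following assertions are equivalent:
\begin{enumerate}
\item Every L\'evy process in $G$ lives in a Polishable subgroup.
\item Every $\mu\in\nM^1(G)$ is carried by a Polishable subgroup.
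\item $G$ is a Polish group in some finer topology.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition~\ref{prop:levy} gives (1) $\Leftrightarrow$ (2), and (3) $\Rightarrow$ (2) is trivial. Assume (2).

For admissible topologies $\rho\subseteq\sigma$, the identity of $G$ extends to continuous homomorphisms $F_\sigma\to F_\rho$ and $\pi_\rho\colon F_\rho\to F$. They are compatible with composition. Call $N\subseteq F_\rho$ \emph{negligible} if $N$ is closed and $N\cap G$ is thin. Negligible sets are nowhere dense, since no non-empty $\rho$-open set is thin. The preimage in $F_\sigma$ of a negligible set is negligible, since it has the same trace on $G$.

Let $\mathcal A$ be the class of all $B\subseteq F$ for which there are an admissible $\rho$ and an open set $O\subseteq F_\rho$ such that
\begin{equation}\label{eq:bp}
\pi_\rho^{-1}(B)\,\triangle\, O\ \text{ is covered by countably many negligible sets.}
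\end{equation}
This property persists when $\rho$ is refined and $O$ is replaced by its preimage. Hence $\mathcal A$ is closed under countable unions. It clearly contains the open sets.

We claim that $\mathcal A$ is closed under complements. Let \eqref{eq:bp} hold, and take $\rho'$ from Lemma~\ref{lem:refine}. Let $C\subseteq F_{\rho'}$ be the preimage of $F_\rho\setminus O$, and let $O'$ be the interior of $C$. It suffices to show that the closed set $N=C\setminus O'$ is negligible. Suppose that $z^{-1}(N\cap G)$ is large for some $z\in G$. Then $z\in N$. Moreover $z^{-1}(C\cap G)$ is large and $\rho$-closed, so $C\cap G$ is a $\rho'$-neighbourhood of $z$. As $G$ is dense in $F_{\rho'}$ and $C$ is closed, $C$ is a neighbourhood of $z$ in $F_{\rho'}$. Thus $z\in O'$, a contradiction.

Consequently $\mathcal A$ contains all Borel subsets of $F$. Take $\rho$ and $O$ as in \eqref{eq:bp} for $B=G$. Since $\pi_\rho^{-1}(G)$ contains $G$, Lemma~\ref{lem:baire} shows that $O\ne\emptyset$. So $\pi_\rho^{-1}(G)$ is a non-meagre dense Borel subgroup of $F_\rho$, and it equals $F_\rho$ by (F3). Therefore $\pi_\rho$ induces a continuous injective homomorphism from the Polish group $F_\rho/\ker\pi_\rho$ into $F$ whose image is $G$. This gives a Polish group topology on $G$ with the original Borel sets. By (F3) it is finer than the original topology.
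\end{proof}

\section{Local convexity}\label{sec:convex}

We first turn a qualitative assumption on measures into a uniform one.

\begin{lemma}\label{lem:uniform}
Let $E$ be a separable $F$-space in which every probability measure gives positive mass to some closed bounded convex set. Then for every neighbourhood $U$ of zero there is a closed neighbourhood $V$ of zero with the following property:
\begin{equation}\label{eq:UV}
\begin{gathered}
\text{every $\mu\in\nM^1(V)$ satisfies $\mu(C\cap V)\ge\tfrac{15}{16}$}\\
\text{for some closed absolutely convex set $C\subseteq U$.}
\end{gathered}
\end{equation}
\end{lemma}
\begin{proof}
Let $d$ be a complete invariant metric and $V_n=\{x:d(nx,0)\le2^{-n}\}$. Suppose that \eqref{eq:UV} fails for every $V_n$. Let $\xi_n$ be a $V_n$-valued random vector whose law witnesses this, and let $\beta_n$ be uniform on $\{0,1\}$, all independent. The series $Z=\sum_nZ_n$ with $Z_n=n\beta_n\xi_n$ converges.

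Choose a closed bounded convex set $B$ with $\PP(Z\in B)>0$, and let $D$ be the closure of $B-B$. Then $D$ is a closed disk. Lemma~\ref{lem:resample} gives
\[
\tfrac14\PP(n\xi_n\notin D)\le\PP(Z_n-Z_n'\notin D)\longrightarrow0 .
\]
For large $n$ we have $n^{-1}D\subseteq U$. This contradicts the choice of $\xi_n$.
\end{proof}

\begin{proposition}\label{prop:convex}
Let $U,V,W$ be closed neighbourhoods of zero in an $F$-space. Suppose that \eqref{eq:UV} holds for the pair $(U,V)$ and for the pair $(V,W)$. Then the convex hull of $W$ is contained in $32U$.
\end{proposition}
\begin{proof}
Let $x_1,\dots,x_N\in W$, and let $\lambda_1,\dots,\lambda_N\ge0$ have sum one. Let $\mathcal J$ be the family of all $J\subseteq\{1,\dots,N\}$ for which the absolutely convex hull of $\{x_j:j\in J\}$ lies in $V$. By \eqref{eq:UV} for $(V,W)$, every probability on $\{1,\dots,N\}$ gives mass at least $15/16$ to a member of $\mathcal J$. The minimax theorem yields a probability $p$ on the finite set $\mathcal J$ with
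\[
p\{J:j\notin J\}\le\tfrac1{16},\qquad j=1,\dots,N.
\]

On the open unit ball of $L^2(p)$ consider the Drury--Arveson kernel, cf.\ \cite{arveson},
\[
k(v,w)=\frac1{1-\langle v,w\rangle}=\sum_{n\ge0}\langle v,w\rangle^n .
\]
It is positive semidefinite, so it is the covariance of a centred Gaussian process $g$. Define $v_j\in L^2(p)$ by $v_j(J)=2$ if $j\notin J$ and $v_j(J)=0$ otherwise. Then $\|v_j\|^2\le1/4$ and $\EE|g(v_j)|\le(8/(3\pi))^{1/2}<1$. For $J\in\mathcal J$ put
\[
Y_J=\sum_{j\in J}\lambda_j\,g(v_j)\,x_j .
\]
We have $Y_J\in16V$ whenever $\sum_j\lambda_j|g(v_j)|\le16$. By Markov's inequality this event has probability at least $15/16$. Choose $J$ with law $p$, independently of $g$, and apply \eqref{eq:UV} for $(U,V)$ to the law of $Y_J/16$ conditioned on this event. We get a closed absolutely convex set $C\subseteq U$ with
\[
\sum_{J}p(J)\,\PP(Y_J\in16C)\ge\big(\tfrac{15}{16}\big)^2>\tfrac78 .
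\]
Hence the family $\mathcal G=\{J:\PP(Y_J\in16C)\ge1/2\}$ satisfies $p(\mathcal G)\ge3/4$.

Let $w=\mathbf 1_{\mathcal G}/(2p(\mathcal G))$. Then $\|w\|^2\le1/3$, so $\EE g(w)^2\le3/2$. Moreover $\langle v_j,w\rangle=p(j\notin J\mid\mathcal G)$. It follows that
\begin{equation}\label{eq:zJ}
z_J:=\EE\big[g(w)Y_J\big]=\sum_{j\in J}\frac{\lambda_j}{c_j}\,x_j,\qquad\text{where }c_j:=p(j\in J\mid\mathcal G)>0 .
\end{equation}

We claim that $z_J\in32C$ for $J\in\mathcal G$. Let $E_0$ be the linear hull of $x_1,\dots,x_N$, and let $a$ be a linear functional on $E_0$ with $|a|\le1$ on $E_0\cap16C$. The centred Gaussian variable $a(Y_J)$ lies in $[-1,1]$ with probability at least $1/2$. Bounding its density by the maximum, we find $\EE\, a(Y_J)^2\le8/\pi$. By the Cauchy--Schwarz inequality, $|a(z_J)|^2\le12/\pi<4$. The bipolar theorem in the finite-dimensional space $E_0$ proves the claim.

Averaging \eqref{eq:zJ} with respect to $p(\,\cdot\mid\mathcal G)$ cancels the constants $c_j$. Therefore
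\[
\sum_{j=1}^N\lambda_jx_j=\sum_{J\in\mathcal G}p(J\mid\mathcal G)\,z_J\in32C\subseteq32U. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:convex}
On a separable $F$-space which is not locally convex, there is a compactly supported probability measure which vanishes on every closed bounded convex set.
\end{theorem}
\begin{proof}
Suppose that every probability measure gives positive mass to some closed bounded convex set. Given a closed neighbourhood $U$ of zero, apply Lemma~\ref{lem:uniform} twice. By Proposition~\ref{prop:convex}, $U$ contains a convex neighbourhood of zero, so the space is locally convex. This contradiction shows that some probability measure vanishes on all closed bounded convex sets. Condition it on a compact set of positive measure.
\end{proof}

\section{Separable Banach disks}\label{sec:disks}

In this section $E$ is a complete locally convex Suslin space.

\subsection{Localisation.}
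The first part of the following proof is De Wilde's localisation argument \cite{dewilde}. It reduces the uncountably many Banach subspaces to countably many gauges, so that a single measure can test all of them.

\begin{proposition}\label{prop:localise}
Let $S\subseteq E$ be closed and non-empty, and suppose that every probability measure carried by $S$ has a Banach support. Then there are closed absolutely convex sets $C_1\supseteq C_2\supseteq\cdots$, with gauges $q_k$, such that
\begin{enumerate}
\item every neighbourhood of zero contains some $C_k$;
\item for every $k$, the gauge $q_k$ is finite on $S$, and $S$ is separable for $q_k$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $f\colon\NN^\NN\to E$ be continuous and onto. For a finite sequence $s$ in $\NN$, let $A_s$ be the image of the set of extensions of $s$. Let $C_s$ be the closed absolutely convex hull of $A_s-A_s$. Its gauge $q_s\colon E\to[0,\infty]$ is lower semicontinuous. For every $\alpha\in\NN^\NN$ the sets $C_{\alpha|k}$ decrease, and they satisfy (1) by continuity of $f$ and local convexity.

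Let $Y$ be a Banach subspace. By Baire's theorem we can choose $\alpha$ recursively so that $A_{\alpha|k}\cap Y$ is non-meagre in $Y$ for all $k$. The closure of this set in $Y$ has an interior point. So $C_{\alpha|k}\cap Y$ is a neighbourhood of zero in $Y$, that is,
\begin{equation}\label{eq:branch}
q_{\alpha|k}\text{ is finite and continuous on $Y$ for every $k$.}
\end{equation}

Call $s$ \emph{good} if $q_s$ is finite on $S$ and $S$ is separable for $q_s$. For every $s$ which is not good, we construct $\sigma_s\in\nM^1(S)$ vanishing on each Banach subspace on which $q_s$ is finite and continuous. If $q_s(x)=\infty$ for some $x\in S$, take $\sigma_s=\delta_x$. Otherwise there is $\e>0$ such that $S$ is not a countable union of sets of $q_s$-diameter at most $\e$. Apply Lemma~\ref{lem:graph} to the open relation $q_s(x-y)>\e$. It gives a non-atomic probability measure $\sigma_s$ on a subset of $S$ which is $\e$-separated for $q_s$. A Banach subspace on which $q_s$ is finite and continuous meets this subset in a countable set, as required.

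Let $\sigma\in\nM^1(S)$ dominate a positive multiple of each of these countably many measures. Let $Y$ be a Banach support of $\sigma$, and choose $\alpha$ as in \eqref{eq:branch}. Since $Y$ carries every $\sigma_s$, all the $\alpha|k$ are good. Put $C_k=C_{\alpha|k}$.
\end{proof}

\subsection{Local reducibility.}
\begin{theorem}\label{thm:local}
For a complete locally convex Suslin space $E$ the following assertions are equivalent:
\begin{enumerate}
\item Every L\'evy measure on $E$ is locally reducible.
\item Every infinitely divisible law on $E$ gives positive mass to some Banach subspace.
\item Every compactly supported $\mu\in\nM^1(E)$ has a Banach support.
\item Every compact set is contained in a separable Banach disk.
\item Every compact set is contained in a compact separable Banach disk.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications (5) $\Rightarrow$ (4) $\Rightarrow$ (3) are trivial, and (5) $\Rightarrow$ (2) holds because all laws are Radon. The implication (5) $\Rightarrow$ (1) is \cite[Proposition~4.13]{baumgartner}, where it is derived from Janssen's zero-one law. We show that each of (1) and (2) implies (3), and that (3) implies (5). By completeness, every compact set lies in a compact disk.

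Let $\mu\in\nM^1(E)$ be carried by a compact disk $K$. In looking for a Banach support we may assume $\mu(\{0\})=0$. Let $\mu_n$ be the image of $\mu$ under $x\mapsto2^{-n}x$, and put $\nu=\sum_{n\ge1}\mu_n$. Take independent random variables $\xi_{n,i}$ with law $\mu$ and $N_n$ with the Poisson law of mean one. Put
\[
Z_n=2^{-n}\sum_{i=1}^{N_n}\xi_{n,i},\qquad R=\sum_{n\ge1}2^{-n}N_n .
\]
Since $\EE R=1$, the series $Z=\sum_nZ_n$ a.s.\ converges absolutely in $E_K$. Its partial sums lie in $RK$, so their laws $\ee(\mu_1+\dots+\mu_n)$ are uniformly tight. Thus $\nu$ is a L\'evy measure. Splitting the Poisson variables shows that the law of $Z$ is infinitely divisible.

(1) $\Rightarrow$ (3): Let $L$ be a compact separable Banach disk with $\nu(E\setminus L)<\infty$. Then $\sum_n\mu(E\setminus E_L)=\nu(E\setminus E_L)<\infty$, and so $\mu(E_L)=1$.

(2) $\Rightarrow$ (3): Let $Y$ be a Banach subspace with $\PP(Z\in Y)>0$. Considering the event that $N_n=1$ while its independent copy vanishes, we get from Lemma~\ref{lem:resample}
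\[
\ee^{-2}\mu(E\setminus Y)\le\PP(Z_n-Z_n'\notin Y)\longrightarrow0 .
\]

(3) $\Rightarrow$ (5): Let $K$ be a compact disk, and apply Proposition~\ref{prop:localise} to $S=K$. Each $q_k$ is a finite lower semicontinuous seminorm on the complete normed space $E_K$, hence bounded on $K$. Choose $w_k>0$ with $w_kq_k\le2^{-k}$ on $K$, and put
\[
q=\sum_{k\ge1}w_kq_k,\qquad B=\{x\in E:q(x)\le1\}.
\]
The set $B$ is closed, absolutely convex and contains $K$. It is bounded, since $B\subseteq w_k^{-1}C_k$ for all $k$. The series defining $q$ converges uniformly on $K-K$, so $K$ is separable for $q$. Thus the closure $Y$ of $E_K$ in $E_B$ is separable.

We now use the interpolation of Davis, Figiel, Johnson and Pe\l czy\'nski \cite{dfjp}. Let $r_n$ be the gauge of the closed disk $2^nK+2^{-n}B$, and put
\[
L=\Big\{x\in E:\sum_{n\ge1}r_n(x)\le1\Big\}.
\]
Then $L$ is closed and absolutely convex, and $K\subseteq L\subseteq2^nK+2^{-n}B$ for every $n$. So $L$ is precompact, hence compact, and $L\subseteq Y$. The spaces $(Y,r_n)$ are separable because $r_n\le2^nq$. The map $x\mapsto(x,x,\dots)$ embeds $E_L$ isometrically into their $\ell^1$-sum. Therefore $E_L$ is separable.
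\end{proof}

\begin{example}
Let $Y$ be a separable Banach space. Let $E$ be its dual $Y'$ with the topology of uniform convergence on rapidly decreasing sequences $(y_n)$ in $Y$. The estimate $\sup_n|\langle y_n,x\rangle|\le\sum_nn^{-2}|\langle n^2y_n,x\rangle|$ shows that $E$ is nuclear. It is complete, because a linear functional which is bounded on all such sequences is continuous. The norm balls of $Y'$ are compact and metrisable in $E$, so $E$ is a Lusin space, and they absorb all bounded sets. By Theorem~\ref{thm:local}, every L\'evy measure on $E$ is locally reducible if and only if $Y'$ is norm separable. For $Y=\ell^1$ we obtain a complete nuclear Lusin space with a L\'evy measure which is not locally reducible.
\end{example}

\section{Banach supports}\label{sec:main}

\begin{theorem}[Banach supports]\label{thm:main}
Let $E$ be a Lusin topological vector space or a complete locally convex Suslin space. The following assertions are equivalent:
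\begin{enumerate}
\item Every L\'evy process in $E$ lives in a Banach subspace.
\item Every $\mu\in\nM^1(E)$ has a Banach support.
\item $E$ is a separable Fr\'echet space in some finer topology.
\end{enumerate}
The topology in (3) is unique.
\end{theorem}
\begin{proof}
The equivalence of (1) and (2) is Proposition~\ref{prop:levy}. A topology as in (3) has the original Borel sets by (F1), so it is unique by (F3). Every Radon probability measure on a Fr\'echet space is carried by a continuously included separable Banach space \cite[Theorem~7.12.4]{bogachev}. This gives (3) $\Rightarrow$ (2). Now assume (2).

Suppose first that $E$ is a Lusin space. Banach subspaces are Polishable subgroups. By Theorem~\ref{thm:polish}, the additive group of $E$ has a finer Polish group topology $\tau$, with the same Borel sets. For fixed $t\in\RR$ and fixed $x\in E$ respectively, the maps $x\mapsto tx$ and $t\mapsto tx$ are Borel homomorphisms. By (F3) they are continuous for $\tau$.

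Let $x_n\to0$ for $\tau$, and let $V$ be a closed $\tau$-neighbourhood of zero. The closed sets $\{t:tx_n\in V\text{ for all }n\ge m\}$, $m\in\NN$, cover $\RR$, so one of them contains an interval. Hence $tx_n\in V-V$ for all small $t$ and all large $n$. Scalar multiplication is therefore jointly continuous at $(0,0)$. By bilinearity and separate continuity, it is jointly continuous everywhere. As abelian Polish groups are complete, $(E,\tau)$ is a separable $F$-space.

Every Banach subspace of $E$ is continuously included in $(E,\tau)$ by (F3). The $\tau$-closures of its balls are bounded convex sets, and by (2) every probability measure gives positive mass to a set of this kind. By Theorem~\ref{thm:convex}, $(E,\tau)$ is locally convex.

Suppose next that $E$ is a complete locally convex Suslin space. Apply Proposition~\ref{prop:localise} to $S=E$. The seminorms $q_k$ define a separable metrisable locally convex topology $\tau$ which is finer than the given one. A $\tau$-Cauchy sequence $(x_n)$ has a limit $x$ in $E$. Lower semicontinuity gives $q_k(x_n-x)\le\liminf_mq_k(x_n-x_m)$, so $x_n\to x$ for $\tau$. Thus $(E,\tau)$ is a Fr\'echet space.
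\end{proof}

\begin{remark}
Theorems~\ref{thm:local} and~\ref{thm:main} describe different classes of spaces. The space $\mathcal S'$ of tempered distributions satisfies the conditions of Theorem~\ref{thm:local}. It is a countable union of proper Banach subspaces, so it fails those of Theorem~\ref{thm:main} by Baire's theorem and (F3). In such a space the small jumps of every L\'evy process can be placed in a Banach subspace, but in general the large jumps cannot.
\end{remark}

\paragraph*{Open question.}
The proof of Theorem~\ref{thm:polish} uses that $G$ is a Borel subset of a Polish group. We do not know whether that theorem holds for all Suslin groups. A positive answer would extend Theorem~\ref{thm:main} to all Suslin topological vector spaces.

\appendix

\section{Some descriptive set theory}

The following is a form of the open graph dichotomy of Todor\v cevi\'c and Feng, cf.\ \cite{feng}. We include the short proof, since our spaces need not be metrisable.

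\begin{lemma}\label{lem:graph}
Let $S$ be a non-empty Suslin space, and let $R\subseteq S\times S$ be open, symmetric and disjoint from the diagonal. Then one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $S$ is a countable union of closed sets $D$ with $(D\times D)\cap R=\emptyset$.
\item There is a compact set $P\subseteq S$ which carries a non-atomic probability measure and satisfies $(x,y)\in R$ for all distinct $x,y\in P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $D$ \emph{free} if $(D\times D)\cap R=\emptyset$. As $R$ is open, closures of free sets are free. Let $f\colon\NN^\NN\to S$ be continuous and onto. Let $Z$ be the complement of the union of those basic open sets whose image is covered by countably many free sets. If $Z$ is empty, (a) holds.

Otherwise, let $W$ be a basic open set meeting $Z$. The set $f(W\cap Z)$ is not free, since $f(W)$ would then be covered by countably many free sets. By continuity there are arbitrarily small basic open sets $W_0,W_1\subseteq W$, both meeting $Z$, with $f(W_0)\times f(W_1)\subseteq R$. Iterating gives a continuous map $h\colon\{0,1\}^\NN\to S$ which sends distinct points to $R$-related points. In particular $h$ is injective. Its range and the image of the coin-tossing measure give (b).
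\end{proof}

\end{document}
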